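\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\hsha}{\widehat{\sha}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\proofend}{$\blacksquare$\vspace{0.3cm}}

\title{Zero Divisors in Free Complete Baxter Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\Large\bf Abstract}
\end{center}
Guo determined when the free complete Baxter algebra on a set is a domain, provided that the base ring is a locally factorial $\QQ$-algebra. We answer this question for every base ring and every weight. Over a Noetherian domain of characteristic zero and in weight $\lambda\neq0$, zero divisors occur exactly when $p/\lambda^{p-1}$ is integral for some prime $p$. We then find the minimal prime ideals when $\lambda$ is not a unit. We also extend the criterion from sets to a class of algebras containing all finitely generated ones.

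\section{Introduction}

Let $C$ be a commutative ring and let $\lambda\in C$. A commutative $C$-algebra is a Baxter algebra of weight $\lambda$ if it carries a linear operator $P$ with
\[ P(x)P(y)=P(xP(y))+P(yP(x))+\lambda P(xy).\]
The identity is due to Baxter~\cite{Ba}, and the first free objects were constructed by Rota~\cite{Ro} and Cartier~\cite{Ca}. Guo and Keigher~\cite{GK1,GK2} constructed the free Baxter algebra $\sha_C(A)$ on any $C$-algebra $A$, together with its completion $\hsha_C(A)$. The choice $A=C[X]$ gives the free complete Baxter algebra $\hsha_C(X)$ on a set $X$.

Guo~\cite{Gu} found exactly when $\sha_C(A)$ is a domain. For the completion he proved that, if $C$ is a locally factorial domain containing $\QQ$, then $\hsha_C(X)$ is a domain if and only if $\lambda$ is not a unit \cite[Theorem 4.6]{Gu}. He showed that this fails for $C=\ZZ$ and $\lambda=2$, and left open the case of rings that do not contain $\QQ$. Later work gives structure theorems for the uncompleted algebras~\cite{GX}. The ring $\hsha_C(C)$ has also been studied as the ring of weighted Hurwitz series~\cite{GK3,GS}; in weight zero it is a domain exactly when $C$ is a domain of characteristic zero \cite[Proposition 1.1]{Be}. We know of no answer to Guo's question in nonzero weight, even for $C=\ZZ$.

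In this paper we give a necessary and sufficient condition for $\hsha_C(X)$ to be a domain, with no hypothesis on $C$, $\lambda$ or $X$ (Theorem~\ref{thm:set}). For a domain $C$ of characteristic zero and $\lambda\neq0$, the condition is that, for every prime $p$, the linear system
\begin{equation}
\sum_{k=0}^{pn}\binom{pn}{k}\lambda^k b_k=0,\qquad n=0,1,2,\ldots,
\label{eq:system}
\end{equation}
has only the zero solution in $C$. If $C$ is Noetherian, or integrally closed, or a $\QQ$-algebra, this is equivalent to the condition that no $p/\lambda^{p-1}$ is almost integral over $C$. For instance, $\hsha_\ZZ(X)$ has zero divisors exactly in the weights $\pm1$ and $\pm2$. For Noetherian $C$ we also describe all the zero divisors (Theorem~\ref{thm:primes}). Finally we extend the criterion to $\hsha_C(A)$, under a finiteness hypothesis that holds for every finitely generated $A$ (Theorem~\ref{thm:algebra}). Two examples mark the limits of these statements: almost integrality is not the right condition over an arbitrary domain, and the finiteness hypothesis on $A$ cannot be omitted.

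The proofs reduce the problem to asking whether certain sequences can vanish on an arithmetic progression. They are guided by the $p$-adic method behind the Skolem--Mahler--Lech theorem~\cite{Le}, with analytic continuation replaced by algebraic arguments that work over any domain.

Section~\ref{sec:back} recalls the algebras and evaluates their elements on words. Section~\ref{sec:basic} treats the sequences that arise. The main theorems and the examples are in Section~\ref{sec:domain}.

\section{Free complete Baxter algebras}
\label{sec:back}

All rings are commutative with identity, and tensor products are over $C$ unless marked otherwise. We write $\NN=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The symmetric group of $[n]$ is $\frakS_n$.

\subsection{The shuffle construction}

We follow \cite{GK1,GK2}. As a module, $\sha_C(A)=\bigoplus_{k\in\NN}A^{\otimes(k+1)}$, and we give $A^{\otimes(k+1)}$ degree $k$. The product
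\[(a_0\otimes\cdots\otimes a_k)\diamond(b_0\otimes\cdots\otimes b_l)\]
is $a_0b_0$ tensored with the sum of all mixable shuffles of $a_1\otimes\cdots\otimes a_k$ and $b_1\otimes\cdots\otimes b_l$. A mixable shuffle is a shuffle in which some adjacent pairs $a_i\otimes b_j$, possibly none, are merged into $\lambda a_ib_j$. All terms have degree at least $\max(k,l)$, so the product extends to
\[ \hsha_C(A)=\prod_{k\in\NN}A^{\otimes(k+1)}.\]
We write $x_k$ for the component of $x$ of degree $k$. Neither ring changes when $C$ is replaced by its image in $A$, so we assume $C\subseteq A$.

\begin{theorem}
\label{thm:guo}
{\rm\cite[Theorems 4.2 and 4.8]{Gu}}
The ring $\sha_C(A)$ is a domain if and only if $A$ is a domain of characteristic zero and every $A^{\otimes n}$ is torsion free over $C$.
\end{theorem}

These conditions are therefore necessary for $\hsha_C(A)$ to be a domain. If $\lambda=0$ they are also sufficient: the product is then graded, and one multiplies the components of lowest degree.

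From now on, except in Theorem~\ref{thm:set}, {\em $C$ is a domain of characteristic zero with fraction field $K$, and $\lambda\neq0$.}

\subsection{Values on words}

For $I=\{i_1<\cdots<i_k\}\subseteq[n]$, let $\iota_I:A^{\otimes(k+1)}\to A^{\otimes(n+1)}$ put the tensor factors in positions $0,i_1,\ldots,i_k$ and put $1$ elsewhere. For $x\in\hsha_C(A)$ define
\[ \Phi_n(x)=\sum_{I\subseteq[n]}\lambda^{|I|}\iota_I(x_{|I|})\in A^{\otimes(n+1)}.\]
Up to indexing, these are the components of the standard representation of Rota and of Guo and Keigher~\cite{Ro,GK2}.

\begin{lemma}
\label{lem:phi}
Each $\Phi_n$ is a $C$-algebra homomorphism to the tensor power algebra $A^{\otimes(n+1)}$. If all tensor powers of $A$ are torsion free, then $\bigcap_n\ker\Phi_n=0$.
\end{lemma}

\proof
A pair $(I,J)$ of subsets of $[n]$ amounts to the set $I\cup J$ together with a mixable shuffle having $|I\cap J|$ merged pairs. Since $|I|+|J|=|I\cup J|+|I\cap J|$, the map $\Phi_n$ is multiplicative. If $x_n$ is the lowest nonzero component of $x$, then $\Phi_n(x)=\lambda^nx_n$. This gives the second statement.
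\proofend

Let $D$ be a $C$-algebra. Call a $C$-algebra homomorphism $A\to D$ a {\bf letter}, and fix a letter $\sigma_0$. A word $w=\sigma_1\cdots\sigma_n$ determines the homomorphism $a_0\otimes\cdots\otimes a_n\mapsto\prod_{i=0}^n\sigma_i(a_i)$. Let $x[w]$ and $x(w)$ be the images of $x_n$ and $\Phi_n(x)$ under it. If $w_I$ denotes the subword in the positions $I$, then
\[ x(w)=\sum_{I\subseteq[n]}\lambda^{|I|}x[w_I],\qquad (x\diamond y)(w)=x(w)y(w).\]
In particular, for words $u,v$, a letter $\sigma$ and $t\in\NN$,
\begin{equation}
x(u\sigma^tv)=\sum_k\binom tk\lambda^kb_k,\qquad b_k=\sum_{I,J}\lambda^{|I|+|J|}x[u_I\sigma^kv_J]\in D.
\label{eq:word}
\end{equation}

\begin{lemma}
\label{lem:inj}
Suppose that all tensor powers of $A$ are torsion free. If $z\neq0$ is homogeneous of degree $r$, then $\Phi_n(z)\neq0$ for all $n\geq r$.
\end{lemma}

\proof
If $r=0$, multiplying the tensor factors of $\Phi_n(z)$ recovers $z$. Let $r\geq1$. Take $D=A^{\otimes(r+1)}$, and let $\sigma_0,\ldots,\sigma_r$ be the inclusions of the factors. For $\mathbf k\in\NN^r$ of sum $r$, put $z_{\mathbf k}=z[\sigma_1^{k_1}\cdots\sigma_r^{k_r}]$. Thus $z_{(1,\ldots,1)}=z$.

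Suppose $\Phi_n(z)=0$. Evaluation on $\sigma_1^{n_1}\cdots\sigma_r^{n_r}$ gives $\sum_{\mathbf k}z_{\mathbf k}\prod_i\binom{n_i}{k_i}=0$ whenever $\sum n_i=n$. These equations say that
\[ (t_1+\cdots+t_r)^{n-r}\sum_{\mathbf k}z_{\mathbf k}\prod_i\frac{t_i^{k_i}}{k_i!}=0\]
in $(K\otimes D)[t_1,\ldots,t_r]$. The first factor is monic in $t_1$, so every $z_{\mathbf k}$ is zero, a contradiction.
\proofend

\section{Basic properties of rigid modules}
\label{sec:basic}

In this section $M$ is a torsion free $C$-module, viewed inside $K\otimes M$.

\subsection{Zeros of sequences}

Let $\calf(M)=\calf_\lambda(M)$ be the module of sequences $f:\NN\to M$ of the form
\begin{equation}
f(n)=\sum_{k=0}^n\binom nk\lambda^kb_k,\qquad b_k\in M.
\label{eq:seq}
\end{equation}
Put $Tf(n)=f(n+1)$ and $\Delta=T-1$. By Newton's interpolation formula, $\lambda^kb_k=\Delta^kf(0)$, and a sequence $f$ lies in $\calf(M)$ if and only if $\Delta^kf$ has values in $\lambda^kM$ for every $k$. Since $\Delta$ divides $T^m-1$ in $\ZZ[T]$, the sequence $t\mapsto f(a+mt)$ lies in $\calf(M)$ whenever $f$ does.

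A {\bf progression} is a set $a+m\NN$ with $a\in\NN$ and $m\geq1$. We call $M$ {\bf rigid} (in weight $\lambda$) if no nonzero $f\in\calf(M)$ vanishes on a progression. Submodules and direct products of rigid modules are rigid. In particular, a nonzero free module is rigid if and only if $C$ is.

\begin{lemma}
\label{lem:prime}
\begin{enumerate}
\item If $M$ is rigid, then $\bigcap_k\lambda^kM=0$.
\item If $M$ is not rigid, then there are a prime $p$ and an $f\in\calf(M)$ of infinite support that vanishes on $p\NN$.
\end{enumerate}
\end{lemma}

\proof
If $0\neq z\in\bigcap_k\lambda^kM$, then $(0,z,0,z,\ldots)$ lies in $\calf(M)$. This proves the first statement, and reduces the second to the case $\bigcap_k\lambda^kM=0$.

In that case every nonzero $f\in\calf(M)$ has infinite support, because a last point $a$ of the support would give $f(a)=\pm\Delta^kf(a)\in\lambda^kM$ for all $k$. Choose a nonzero $f$ that vanishes on some $a+m\NN$, with $m$ as small as possible. Then $m>1$, say $m=pm'$ with $p$ prime. The sequence $t\mapsto f(a+m't)$ vanishes on $p\NN$, and it is nonzero by the choice of $m$.
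\proofend

\begin{prop}
\label{prop:common}
Let $M$ be rigid and let $f,g\in\calf(M)$ be nonzero. Then there is an $n$ with $f(n)\neq0$ and $g(n)\neq0$.
\end{prop}

\proof
Write $f$ as in (\ref{eq:seq}). By Lemma~\ref{lem:prime} there are $a$ and $N$ with $f(a)\notin\lambda^NM$. Let $H$ be the additive subgroup of $M/\lambda^NM$ generated by the classes of $\lambda^kb_k$ for $k<N$. It contains the class of every value of $f$. Since $H$ is finitely generated, the class of $f(a)$ lies outside $mH$ for some $m\geq1$.

For $k<N$ we have $N!\binom tk\in\ZZ[t]$. Hence $\binom nk\equiv\binom ak\pmod m$ for all $n\in a+mN!\,\NN$. So $f$ has no zero on this progression. By rigidity, $g$ does not vanish identically on it.
\proofend

\subsection{Almost integral elements}

Say that $\theta\in K$ is {\bf almost integral on $M$} if there is a nonzero $z\in M$ with $\theta^kz\in M$ for all $k\in\NN$. For $M=C$ this is the usual notion of almost integrality over $C$. For a power $q>1$ of a prime $p$, put
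\[\theta_q=p/\lambda^{\varphi(q)},\]
where $\varphi$ is Euler's function. Thus $\theta_p=p/\lambda^{p-1}$. The next lemma rests on a weak form of the congruences of Fleck and Weisman~\cite{We}.

\begin{lemma}
\label{lem:periodic}
If $\theta_q$ is almost integral on $M$, then each residue class modulo $q$ is the support of an element of $\calf(M)$. In particular, $M$ is not rigid.
\end{lemma}

\proof
The sequence $\chi(n)=\sum_{\zeta^q=1}\zeta^{n-r}$ equals $q$ on the class of $r$ and $0$ elsewhere. Let $\zeta_q$ be a primitive $q$-th root of unity. The integer $\Delta^k\chi(0)=\sum_\zeta\zeta^{-r}(\zeta-1)^k$ is divisible by $(1-\zeta_q)^k$ in $\ZZ[\zeta_q]$, hence by $p^j$ with $j=\lceil k/\varphi(q)\rceil$. For $z$ as in the definition, $p^jz\in\lambda^{j\varphi(q)}M\subseteq\lambda^kM$. Therefore $\chi z\in\calf(M)$.
\proofend

\begin{prop}
\label{prop:explicit}
Assume either that $C$ is a $\QQ$-algebra, or that $M$ is flat and $C$ is Noetherian or integrally closed. Then $M$ is rigid if and only if there is no prime $p$ for which $\theta_p$ is almost integral on $M$.
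\end{prop}

\proof
One direction is Lemma~\ref{lem:periodic}. Suppose that $M$ is not rigid. By Lemma~\ref{lem:prime}, some nonzero $f$ as in (\ref{eq:seq}) vanishes on $p\NN$. Put $\theta=\theta_p$ and $\mu=\theta^{-1}$. Let $J$ be the ideal $(\lambda,\mu)$ of $R=\ZZ[\lambda,\mu]\subseteq K$, and let $N=\sum_kRb_k\subseteq K\otimes M$.

Define a $K$-linear map $\beta:K[s]\to K\otimes M$ by $\beta(s^k)=b_k$. Then $f(n)=\beta((1+\lambda s)^n)$, so $\beta$ kills every polynomial in $(1+\lambda s)^p$. Now
\[ \frac{(1+\lambda s)^p-1}{p\lambda}=s+\sum_{i=2}^{p-1}\frac1p\binom pi\lambda^{i-1}s^i+\mu s^p\equiv s\pmod{J[s]}.\]
Applying $\beta$ to the $j$-th power of this polynomial gives $b_j\in JN$ for all $j\in\NN$. Hence $N=JN$. Since $\lambda^{p-1}=p\mu$, we have $J^{p-1}\subseteq\mu R$, and so $N=\mu N$. Fix $j$ with $b_j\neq0$. Then
\begin{equation}
\theta^kb_j\in C[\theta]M\cap C[\theta^{-1}]M\qquad\mbox{for all }k\in\NN.
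\label{eq:both}
\end{equation}
If $C$ is a $\QQ$-algebra, then $\theta^{-1}\in C$ and the proof is complete.

If $M$ is flat, the intersection in (\ref{eq:both}) equals $C'M$, where $C'=C[\theta]\cap C[\theta^{-1}]$. It suffices to find $0\neq c\in C$ with $cC'\subseteq C$, since we can then take $z=cb_j$. Every valuation ring of $K$ containing $C$ contains $\theta$ or $\theta^{-1}$, and so contains $C'$. Thus $C'=C$ if $C$ is integrally closed. In general, $C'$ is the ring of global functions on the closure of the $K$-point $\theta$ in $\mathbb P^1_C$. If $C$ is Noetherian, this is a finitely generated $C$-module by Serre's finiteness theorem \cite[Theorem III.5.2]{Ha}, and a common denominator of its generators serves as $c$.
\proofend

\section{Integral domains and zero divisors}
\label{sec:domain}

We first relate zero divisors to rigidity. We then treat the free algebra on a set in Section~\ref{ss:set}, and the free algebra on a $C$-algebra in Section~\ref{ss:algebra}.

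\begin{prop}
\label{prop:reduce}
Suppose that $\sha_C(A)$ is a domain.
\begin{enumerate}
\item If $\hsha_C(A)$ is a domain, then every $A^{\otimes n}$ is rigid.
\item If every $A^{\otimes n}$ is a $C$-subalgebra of a product of rigid domains containing $C$, then $\hsha_C(A)$ is a domain.
\end{enumerate}
\end{prop}

\proof
1. Suppose that $A^{\otimes(r+1)}$ is not rigid, and take $p$ and $f$ from Lemma~\ref{lem:prime}. For $0\leq i<p$, write $f(n+i)=\sum_k\binom nk\lambda^kb_{i,k}$. Regard $b_{i,k}$ as an element of degree $r$ in $\sha_C(A)$, and put
\[ x^{(i)}=\sum_{k\in\NN}b_{i,k}\diamond\bfone^{\otimes(k+1)}.\]
The sum converges in $\hsha_C(A)$, since its $k$-th term lies in degrees at least $k$. From $\Phi_n(\bfone^{\otimes(k+1)})=\binom nk\lambda^k$ we get $\Phi_n(x^{(i)})=\Phi_n(f(n+i))$. As $f$ has infinite support, Lemma~\ref{lem:inj} shows that every $x^{(i)}$ is nonzero. For each $n$, one of $f(n),\ldots,f(n+p-1)$ is zero. So the product of the $x^{(i)}$ is zero by Lemma~\ref{lem:phi}.

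\vspace{.2cm}
\noindent
2. Let $x,y\neq0$, and choose $m,n$ with $\Phi_m(x)\neq0$ and $\Phi_n(y)\neq0$. Let $A$ act on its tensor powers through the factor in position $0$. They are torsion free over $A$, because they embed in their extensions to $K$, which are free over the domain $K\otimes A$. Hence
\[ \Phi_m(x)\otimes_A\Phi_n(y)\in A^{\otimes(r+1)},\qquad r=m+n,\]
is nonzero. Choose a homomorphism from $A^{\otimes(r+1)}$ to a rigid domain $D$ that does not kill this element. Its restrictions to the factors are letters $\sigma_0,\ldots,\sigma_r$ with $x(\sigma_1\cdots\sigma_m)\neq0$ and $y(\sigma_{m+1}\cdots\sigma_r)\neq0$. So there are $\mathbf a,\mathbf b\in\NN^r$ with
\begin{equation}
x(\sigma_1^{a_1}\cdots\sigma_r^{a_r})\neq0,\qquad y(\sigma_1^{b_1}\cdots\sigma_r^{b_r})\neq0.
\label{eq:two}
\end{equation}
If only the $i$-th exponent is allowed to vary, the two expressions define nonzero elements of $\calf(D)$, by (\ref{eq:word}). Proposition~\ref{prop:common} lets us replace $a_i$ and $b_i$ by a common value while keeping (\ref{eq:two}). After doing this for $i=1,\ldots,r$, we have a single word $w$ with $x(w)\neq0$ and $y(w)\neq0$. Since $D$ is a domain, $(x\diamond y)(w)\neq0$.
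\proofend

\subsection{Case 1: the free algebra on a set}
\label{ss:set}

\subsubsection{$\hsha_C(X)$ for an arbitrary ring $C$}

\begin{theorem}
\label{thm:set}
Let $C$ be any ring, let $\lambda\in C$, and let $X$ be any set. The following statements are equivalent.
\begin{enumerate}
\item $\hsha_C(X)$ is a domain.
\item $C$ is a domain of characteristic zero, and either $\lambda=0$ or, for every prime $p$, the system {\rm(\ref{eq:system})} has only the zero solution in $C$.
\end{enumerate}
If $C$ is Noetherian, or an integrally closed domain, or a $\QQ$-algebra, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $C$ is a domain of characteristic zero, and either $\lambda=0$ or there is no prime $p$ for which $p/\lambda^{p-1}$ is almost integral over $C$.
\end{enumerate}
\end{theorem}

\proof
By Theorem~\ref{thm:guo} and the paragraph after it, we may assume that $C$ is a domain of characteristic zero and that $\lambda\neq0$. The tensor powers of $C[X]$ are polynomial rings. So they are domains, and they are rigid exactly when $C$ is. By Proposition~\ref{prop:reduce}, the first statement says that $C$ is rigid. The second says the same by Lemma~\ref{lem:prime}, and so does the third by Proposition~\ref{prop:explicit}.
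\proofend

\begin{coro}
\label{co:set}
Let $C$ be a domain of characteristic zero and let $\lambda\neq0$.
\begin{enumerate}
\item If $C$ is Noetherian, then $\hsha_C(X)$ has zero divisors if and only if $p/\lambda^{p-1}$ is integral over $C$ for some prime $p$.
\item If $C$ is completely integrally closed, then $\hsha_C(X)$ has zero divisors if and only if $\lambda^{p-1}$ divides $p$ for some prime $p$. For $C=\ZZ$ this means $\lambda\in\{\pm1,\pm2\}$.
\item If $C$ is a $\QQ$-algebra, then $\hsha_C(X)$ has zero divisors if and only if $\bigcap_k\lambda^kC\neq0$.
\end{enumerate}
\end{coro}

\proof
An almost integral element is the same as an integral element in the first case, and as an element of $C$ in the second. In the third case every prime $p$ is a unit.
\proofend

\noindent{\bf Remarks: }
1. A locally factorial domain is completely integrally closed. So \cite[Theorem 4.6]{Gu} follows from the second part of the corollary.

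\noindent
2. The proof in \cite{Gu} passes to a localization of $C$. This is not possible in general. For $C=\ZZ[\zeta_3]$ and $\lambda=2(1-\zeta_3)$, the corollary shows that $\hsha_C(X)$ is a domain, while $\hsha_{C_\frakp}(X)$ has zero divisors for every prime ideal $\frakp$.

\vspace{.3cm}
The third statement of Theorem~\ref{thm:set} does not imply the first over an arbitrary domain.

\vspace{.3cm}
\noindent{\bf Example 1: }
Let $\lambda,y_0,y_2,y_4,\ldots$ be indeterminates. Put $f(n)=y_n$ for even $n$ and $f(n)=0$ for odd $n$, and let
\[ C=\ZZ_{(2)}\bigl[\lambda,\ \lambda^{-k}\Delta^kf(0)\ (k\in\NN)\bigr]\subseteq\QQ[\lambda^{\pm1},y_0,y_2,\ldots].\]
Then $f\in\calf(C)$, so $C$ is not rigid and $\hsha_C(X)$ has zero divisors. We show that no $\theta_p$ is almost integral over $C$. Since odd primes are units, it suffices to treat $\theta_2=2/\lambda$.

Suppose that $d\neq0$ and $(2/\lambda)^kd\in C$ for all $k$. The ring $C$ is graded by the degree in $\lambda$ and by the total degree in the $y_n$. So we may take $d=\lambda^cd_0$, where $d_0$ is a form of degree $j$ in the $y_n$. Then
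\begin{equation}
2^kd_0\in\sum_{k_1+\cdots+k_j\geq k-c}\ZZ_{(2)}\prod_{i=1}^j\Delta^{k_i}f(0)\qquad\mbox{for all }k\in\NN,
\label{eq:span}
\end{equation}
and in particular $j\geq1$. Choose $\mathbf n\in(2\NN)^j$ such that $y_{n_1}\cdots y_{n_j}$ occurs in $d_0$. Choose $P\in\ZZ[t_1,\ldots,t_j]$ that is nonzero at $\mathbf n$ and zero at every other tuple indexing a monomial of $d_0$. For a large power $a$ of $2$, put
\[ Q(t)=2^{(2^j-2)a}\prod_{\emptyset\neq I\subseteq[j]}\binom{(t_I-1)/2}{a},\qquad t_I=\sum_{i\in I}t_i.\]
At a point $t\in\NN^j$, the factor indexed by $I$ is an integer if $t_I$ is odd, and has $2$-adic valuation $1-2a$ if $t_I$ is even. Outside $(2\NN)^j$ exactly $2^{j-1}-1$ of the $t_I$ are even, so $Q(t)\in\ZZ_{(2)}$. On $(2\NN)^j$ the valuation of $Q(t)$ is $-2^ja+2^j-1$.

Let $H:\NN^j\to\QQ$ equal $PQ$ on $(2\NN)^j$ and $0$ elsewhere. There is a linear functional $\ell$ on the forms of degree $j$ such that
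\[ \ell\bigl(f(t_1)\cdots f(t_j)\bigr)=\sum_{\pi\in\frakS_j}H(t_{\pi(1)},\ldots,t_{\pi(j)})\qquad\mbox{for all }t\in\NN^j.\]
The function $H-PQ$ has values in $\ZZ_{(2)}$. Hence so does every mixed difference of $H$ of total order greater than $\deg PQ=\deg P+(2^j-1)a$. Take $k=c+\deg PQ+1$. Then (\ref{eq:span}) gives $\ell(2^kd_0)\in\ZZ_{(2)}$. On the other hand, $\ell(d_0)$ is $Q(\mathbf n)$ times a nonzero constant independent of $a$. So $\ell(2^kd_0)$ has valuation $-a+O(1)$, a contradiction.

\subsubsection{Minimal primes when $C$ is Noetherian}

If $\lambda$ is a unit, the triangular form of the maps $\Phi_n$ shows that they identify $\hsha_C(X)$ with the product of the domains $C[X]^{\otimes(n+1)}$. For Noetherian $C$, the next theorem covers all remaining weights in which zero divisors occur.

\begin{theorem}
\label{thm:primes}
Let $C$ be Noetherian and let $\lambda$ be a nonunit. Suppose that $\theta_p$ is integral over $C$. Then there is a largest power $q$ of $p$ for which $\theta_q$ is integral over $C$, and $\hsha_C(X)$ has exactly $q$ minimal prime ideals, namely
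\[ \frakp_r=\bigcap_{n\equiv r\ ({\rm mod}\ q)}\ker\Phi_n,\qquad0\leq r<q.\]
Their union is the set of zero divisors.
\end{theorem}

\proof
The integral closure of a Noetherian domain is the intersection of the discrete valuation rings between it and its fraction field \cite[Chapter 6]{HS}. Since $1/\lambda$ is not integral, one of the corresponding valuations is positive on $\lambda$. This bounds $q$.

Since $\theta_{pq}$ is not integral, there is such a ring $\mathcal O$, with valuation $v$, for which $v(p)<q(p-1)v(\lambda)$. Then $v(\lambda)>0$, and $v(p)>0$ because $\theta_p\in\mathcal O$. Let $\lambda'$ have the least valuation among the elements $\binom qi\lambda^i$, $1\leq i\leq q$. As $p$ divides $\binom qi$ for $0<i<q$, we have $(p-1)v(\lambda')>v(p)$. All other primes are units in $\mathcal O$. By Proposition~\ref{prop:explicit}, every free $\mathcal O$-module $M$ is rigid in weight $\lambda'$. Moreover, $T^q-1=\sum_{i\geq1}\binom qi\Delta^i$ maps $\calf_\lambda(M)$ into $\lambda'\calf_\lambda(M)$. So $t\mapsto f(qt)$ lies in $\calf_{\lambda'}(M)$ for every $f\in\calf_\lambda(M)$.

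Let $x,y\notin\frakp_r$, say $\Phi_m(x)\neq0$ and $\Phi_n(y)\neq0$, where $m\equiv r\pmod q$ and $n=m+qs$ with $s\geq0$. Let $\sigma_0,\ldots,\sigma_n$ be the inclusions of the factors $C[X]$ in $M=\mathcal O\otimes C[X]^{\otimes(n+1)}$. By (\ref{eq:word}), the sequences
\[ f(t)=x(\sigma_1\cdots\sigma_m\sigma_0^{qt}),\qquad g(t)=y(\sigma_1\cdots\sigma_n\sigma_0^{qt})\]
lie in $\calf_{\lambda'}(M)$, and both are nonzero at $t=0$. By rigidity $T^sf\neq0$. Proposition~\ref{prop:common} gives a $t$ with $f(s+t)\neq0$ and $g(t)\neq0$. So $\Phi_{n+qt}$ kills neither $x$ nor $y$. Its target is a domain, and hence $x\diamond y\notin\frakp_r$.

Thus the $\frakp_r$ are prime, and their intersection is zero by Lemma~\ref{lem:phi}. By Lemma~\ref{lem:periodic}, some sequence (\ref{eq:seq}) in $\calf(C)$ has the class of $r$ as its support. The element $\sum_kb_k\bfone^{\otimes(k+1)}$ then lies in all of these primes except $\frakp_r$. The intersection is therefore irredundant, which proves the remaining statements.
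\proofend

\subsection{Case 2: the free algebra on a $C$-algebra}
\label{ss:algebra}

We may assume that $\sha_C(A)$ is a domain, since this is necessary and is decided by Theorem~\ref{thm:guo}.

\begin{theorem}
\label{thm:algebra}
Suppose that $\sha_C(A)$ is a domain, and that the algebraic closure of $K$ in the fraction field $L$ of $A$ has finite degree over $K$. The following statements are equivalent.
\begin{enumerate}
\item $\hsha_C(A)$ is a domain.
\item For every prime $p$, the system {\rm(\ref{eq:system})} has only the zero solution in every tensor power of $A$.
\end{enumerate}
If $C$ is a $\QQ$-algebra, or if $A$ is flat and $C$ is Noetherian or integrally closed, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item There is no prime $p$ for which $p/\lambda^{p-1}$ is almost integral on some tensor power of $A$.
\end{enumerate}
\end{theorem}

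\noindent{\bf Remarks: }
1. The hypothesis on $L$ holds whenever $L$ is a finitely generated field extension of $K$.

\noindent
2. It is not enough to test $A$ itself. Take $C=\ZZ$, $\lambda=5$ and $A=\ZZ[i,(2+i)^{-1}]$. Then $A$ is rigid by Proposition~\ref{prop:explicit}, since every $\theta_p$ has a pole at $2-i$. In $A^{\otimes2}$, the unit $(2+i)\otimes(2+i)$ acts as $5$ on $i\otimes1-1\otimes i$. So $\bigcap_k5^kA^{\otimes2}\neq0$, and $\hsha_\ZZ(A)$ has zero divisors.

\vspace{.3cm}
\proof
By Lemma~\ref{lem:prime} and Proposition~\ref{prop:explicit}, the second and third statements both say that every $A^{\otimes n}$ is rigid. By Proposition~\ref{prop:reduce}, it remains to embed a rigid $R=A^{\otimes n}$ in a product of rigid domains.

Let $\overline K$ be an algebraic closure of $K$. Since the characteristic is zero, the hypothesis implies that $L\otimes_K\overline K$ is a finite product of fields. Tensor products of domains over $\overline K$ are domains. As $R$ is torsion free, it therefore embeds in a finite product of domains containing $K$. So the zero ideal of $R$ is an irredundant finite intersection of primes $\frakq_i$ with $\frakq_i\cap C=0$. Choose $z_i\notin\frakq_i$ lying in all the other $\frakq_j$. Its annihilator is $\frakq_i$, so $R/\frakq_i$ is isomorphic to the submodule $Rz_i$ of $R$ and is rigid. The required embedding is $R\to\prod_iR/\frakq_i$.
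\proofend

Without the hypothesis on $L$, we have only the necessary condition and the sufficient condition of Proposition~\ref{prop:reduce}. We end by showing that Theorem~\ref{thm:algebra} is false in that generality.

\vspace{.3cm}
\noindent{\bf Example 2: }
We construct a field $F\supseteq\QQ$ and a domain $A$ containing the polynomial ring $C=F[\lambda]$, such that every $A^{\otimes n}$ is rigid but $\hsha_C(A)$ has zero divisors.

{\bf Step 1: A set of words.}
Given positive integers $m_1,m_2,\ldots$, let $V=\prod_n[m_n]$ and $\Gamma_0=\prod_n\frakS_{m_n}$. Let $W_n$ be the set of words of length $n$ in the alphabet $[m_1]\times\cdots\times[m_n]$, and let $W=\bigcup_{n\geq0}W_n$. The group $\Gamma_0$ acts on $V$ and $W$. For $w$ in $W_n$ or in $V^n$, we regard a subword $w_I$ as an element of $W_{|I|}$ by truncating its letters. We choose the $m_n$ and a subset $U\subseteq W$ with the following property.
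\begin{quote}
$(*)$ If $n\geq1$, $B'\subseteq B\subseteq W_n$ and $|B|\leq n$, then $B\cap\gamma U=B'$ for some $\gamma\in\frakS_{m_n}$.
\end{quote}
Given $m_1,\ldots,m_{n-1}$, take $U\cap W_n$ uniformly at random. The letters occurring in $B$ have at most $n^2$ last coordinates, so $B$ has $\lfloor m_n/n^2\rfloor$ pairwise disjoint translates under $\frakS_{m_n}$. A given pair $(B',B)$ therefore violates $(*)$ with probability at most $(1-2^{-n})^{\lfloor m_n/n^2\rfloor}$. The number of pairs is bounded by a polynomial in $m_n$, so a suitable choice exists for large $m_n$.

{\bf Step 2: The algebra.}
Let $V'$ be a second copy of $V$. The profinite group $G=(\Gamma_0\times\Gamma_0)\rtimes\frakS_2$ acts transitively on $\Sigma=V\sqcup V'$. By permuting indeterminates, it also acts faithfully and with open stabilizers on the field $\Omega=\QQ(t_{n,i},t'_{n,i}\mid n\geq1,\ i\in[m_n])$. So $\Omega$ is Galois over $F=\Omega^G$ with group $G$. Let $\Gamma$ be the stabilizer of a point of $V'$, and let $E=\Omega^\Gamma$. Then $\Sigma$ is the space of $F$-embeddings of $E$ in $\Omega$. The group $\Gamma$ preserves $V$, and acts on $V$ and $W$ through all of $\Gamma_0$.

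In the polynomial ring $\Omega[\lambda^{\pm1}][Y_w,Z_w\mid w\in W]$, consider the prime ideals
\[\frakq_\gamma=(Y_w\mid w\notin\gamma U)+(Z_w\mid w\in\gamma U),\qquad\gamma\in\Gamma,\]
and let $S$ be the quotient by their intersection. The group $\Gamma$ acts on the coefficients and on the variables, and permutes the $\frakq_\gamma$ transitively. So $S^\Gamma$ embeds in $S/\frakq_1S$ and is a domain. For $w\in W_n$ put
\[ \eta_w=\lambda^{-n}\sum_{I\subseteq[n]}(-1)^{n-|I|}Y_{w_I},\qquad
\xi_w=\lambda^{-n}\sum_{I\subseteq[n]}(-1)^{n-|I|}Z_{w_I}.\]
Let $\tilde A$ be the $\Omega[\lambda]$-subalgebra of $S$ generated by these elements, and let $A=\tilde A^\Gamma$. This is a domain containing $E[\lambda]$. It is flat over the principal ideal domain $C=F[\lambda]$.

{\bf Step 3: Zero divisors.}
The algebra $\tilde A\otimes_FE^{\otimes_Fn}$ consists of the locally constant maps $\Sigma^n\to\tilde A$. Taking invariants identifies the subalgebra $A\otimes_FE^{\otimes_Fn}$ of $A^{\otimes(n+1)}$ with the $\Gamma$-equivariant ones. Let $y_n$ send $w\in V^n$ to $\eta_{w_{[n]}}$ and all other points of $\Sigma^n$ to $0$. Define $z_n$ in the same way from $\xi$. This gives $y,z\in\hsha_C(A)$. For $w\in\Sigma^n$ and $J=\{i\mid w_i\in V\}$, M\"obius inversion gives
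\[\Phi_n(y)(w)=Y_{w_J},\qquad\Phi_n(z)(w)=Z_{w_J}.\]
In $S$ we have $Y_uZ_u=0$ for every $u$, so $y\diamond z=0$. By $(*)$, both $Y_u$ and $Z_u$ are nonzero for $u\in W_1$. Hence $y,z\neq0$.

{\bf Step 4: Rigidity.}
For $u,w\in W$, let $h_u(w)$ be the number of sets $I$ with $w_I=u$. The $\QQ$-span $\mathcal P$ of the functions $h_u$ contains the constants and separates the points of $W$. As for ordinary words~\cite{CFL}, it is closed under products: group the pairs $(I,I')$ counted by $h_uh_{u'}$ according to $I\cup I'$. M\"obius inversion gives
\begin{equation}
\sum_I(-1)^{|w|-|I|}h_u(w_I)=\delta_{u,w}.
\label{eq:dual}
\end{equation}

Let $0\neq d\in\tilde A$. The nonzero monomials form a basis of $S$ over $\Omega[\lambda^{\pm1}]$. Choose one that occurs in $d$, say $Y_{v_1}\cdots Y_{v_a}Z_{v_{a+1}}\cdots Z_{v_j}$. Choose $N\geq j$ greater than the length of every word occurring in $d$. Consider the following finitely many conditions on $\mathbf w\in W^j$:
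\[ w_s=w_t\quad(s\leq a<t),\qquad\qquad w_s=u\quad(s\in[j],\ u\neq v_s,\ |u|<N).\]
The tuple $\mathbf v$ satisfies none of them. Multiplying suitable functions $h(w_s)-h(w_t)$ and $h(w_s)-h(u)$ with $h\in\mathcal P$, we obtain $H\in\mathcal P^{\otimes_\QQ j}$ with $H(\mathbf v)\neq0$ that vanishes whenever one of the conditions holds.

We claim that $Y_{w_1}\cdots Y_{w_a}Z_{w_{a+1}}\cdots Z_{w_j}\neq0$ whenever $H(\mathbf w)\neq0$. This means that some $\gamma U$ contains $w_1,\ldots,w_a$ and none of the other entries. The entries of length less than $N$ agree with those of $\mathbf v$, so some $\gamma$ is correct for them. For $n=N,N+1,\ldots$ in turn, $(*)$ lets us correct $\gamma$ on the entries of length $n$ by an element of $\frakS_{m_n}$, which fixes all shorter words. This proves the claim.

So there is an $\Omega[\lambda^{\pm1}]$-linear functional $\ell$ on $S$, zero on monomials of other bidegrees, with
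\[ \ell(Y_{w_1}\cdots Y_{w_a}Z_{w_{a+1}}\cdots Z_{w_j})=\sum_{\pi\in\frakS_a\times\frakS_{j-a}}H(w_{\pi(1)},\ldots,w_{\pi(j)})\]
for all $\mathbf w$. By the choice of $N$, we have $\ell(d)\neq0$. By (\ref{eq:dual}), $\ell$ kills all but finitely many monomials in the $\eta_w$ and $\xi_w$. Hence some multiple $\lambda^e\ell$ maps $\tilde A$ into $\Omega[\lambda]$, which is a free $C$-module.

Thus the $C$-linear maps $A\to C$ separate the elements of $A$. Their tensor products then separate the elements of $K\otimes A^{\otimes n}$, and so those of $A^{\otimes n}$. Hence $A^{\otimes n}$ embeds, as a module, in a product of copies of $C$. Since $C$ is rigid by Proposition~\ref{prop:explicit}, so is $A^{\otimes n}$.

\end{document}
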